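\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Confinement for the SQG and generalized SQG equations]
{Confinement of nonnegative solutions of the SQG and generalized SQG equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q35; Secondary 35Q86, 76B47, 35B40.}
\keywords{Surface quasi-geostrophic equation; truncated moments; support growth.}

\begin{abstract}
We prove that nonnegative weak solutions of the inviscid surface
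quasi-geostrophic equation with compactly supported data remain compactly
supported, with radius $O((t\log t)^{1/5})$. This holds for all such solutions
that are bounded in $L^p$ for some $p\geq4/3$, although their velocity may be
unbounded. For the generalized equation with parameter $\alpha<1$ we obtain
$O(t^{1/(4+\alpha)})$, with no logarithm and for measure solutions. For
$1<\alpha<2$ we obtain explicit algebraic rates, with exponent $1/(8-3\alpha)$
for bounded solutions. The proof compares a family of truncated second moments
with a moving barrier. Convexity of this family bounds the mass near each
contact point, and this controls the singular part of the interaction.
\end{abstract}

\maketitle

\section{Introduction}

The surface quasi-geostrophic (SQG) equation describes the temperature on the
boundary of a rapidly rotating stratified fluid \cite{CMT}. Like planar
vorticity, the temperature is carried by an incompressible flow that it
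generates itself. For the Euler equations, vorticity of one sign is known to
spread very slowly. The SQG equation has the same conserved moments, but a
bounded temperature can produce an unbounded velocity. It is therefore not
evident that the support of a weak solution even stays compact. In this paper
we prove confinement for SQG and for the whole generalized SQG family.

\subsection{The problem and earlier results}

For $0\leq\alpha<2$, consider
\begin{equation}\label{eq:sqg}
 \partial_t\theta+u\cdot\nabla\theta=0,\qquad
 u(t,x)=\mathrm{p.v.}\int_{\R^2}\frac{(x-y)^\perp}{|x-y|^{2+\alpha}}\,
 \theta(t,y)\dd y,
\end{equation}
where $x^\perp=(-x_2,x_1)$. Up to a constant factor,
$u=\nabla^\perp(-\Delta)^{-1+\alpha/2}\theta$. The value $\alpha=0$ gives the
Euler equations and $\alpha=1$ gives SQG. See \cite{CFMR} for $0<\alpha<1$ and
\cite{CCCGW} for $1<\alpha<2$.

We work with the usual symmetrized formulation; compare \cite{Schochet,Marchand}.
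A \emph{nonnegative weak solution} on $[0,T]$ is a family $(\theta_t)$ of finite
nonnegative Borel measures on $\R^2$ with the following three properties. First,
$t\mapsto\int f\dd\theta_t$ is continuous for each bounded continuous $f$.
Second,
\begin{equation}\label{eq:energy}
 \int_0^T\iint_{x\neq y}|x-y|^{-\alpha}\dd\theta_t(x)\dd\theta_t(y)\dd t<\infty.
\end{equation}
Third, for all $\varphi\in C_c^\infty(\R^2)$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
 \int\varphi\dd\theta_t-\int\varphi\dd\theta_0
 =\int_0^t\iint_{x\neq y}H_\varphi(x,y)\dd\theta_{t'}(x)\dd\theta_{t'}(y)\dd t',
\end{equation}
where
\[
 H_\varphi(x,y)=\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)^\perp}
 {2|x-y|^{2+\alpha}}.
\]
Since $|H_\varphi|\leq\frac12\|D^2\varphi\|_{L^\infty}|x-y|^{-\alpha}$, condition
\eqref{eq:energy} makes the integral in \eqref{eq:weak} absolutely convergent.
Absolutely continuous measures are identified with their densities.

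By the Hardy--Littlewood--Sobolev inequality, \eqref{eq:energy} is automatic for
solutions bounded in $L^1\cap L^p$ with $p\geq4/(4-\alpha)$. For SQG, global weak
solutions were constructed by Resnick \cite{Resnick} in $L^2$ and by Marchand
\cite{Marchand} in $L^p$, $p>4/3$; see also Remark~\ref{rem:existence}. The
definition covers systems of positive point vortices as well, and for $\alpha<1$
it allows vortex sheets.

Let $\theta_0\neq0$ have compact support, and put
\[
 \Gamma=\int\dd\theta_0,\qquad \bar x=\frac1\Gamma\int x\dd\theta_0,\qquad
 J=\int|x-\bar x|^2\dd\theta_0.
\]
These three quantities are conserved (Lemma~\ref{lem:identities}). If $J=0$, the
solution is a stationary point mass, so we assume $J>0$. The problem is to bound
\[
 R(t)=\sup\{|x-\bar x|:x\in\supp\theta_t\}\in(0,\infty]
\]
in terms of $t$ and $R_0=R(0)$.

For $\alpha=0$ and bounded vorticity, Marchioro \cite{Marchioro} obtained
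$R(t)=O(t^{1/3})$. Iftimie, Sideris and Gamblin \cite{ISG} lowered this to
$O((t\log t)^{1/4})$. Recently Cao, Fan and Wang \cite{CFW} reached $O(t^{1/4})$,
for all $L^1$ data. In the opposite direction, Fan, Guo and Luo \cite{FGL}
constructed Euler patches that start in the unit disk and attain an arbitrarily
large diameter.

For $0<\alpha<1$, Garra \cite{Garra} studied a patch of positive temperature and
gave a bound of order $(t\log t)^{1/(4+\alpha)}$. In the same range of $\alpha$,
Cavallaro, Garra and Marchioro \cite{CGM} studied the long-time localization of
concentrated solutions. The restriction $\alpha<1$ makes the kernel in
\eqref{eq:sqg} locally integrable, so that the velocity at the edge of the
support can be estimated pointwise. This is no longer possible for $\alpha\geq1$.
Rosenzweig \cite{Rosenzweig}, in his work on the point vortex approximation, also
points out that his estimates do not give localization for SQG. To our
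knowledge, no confinement estimate for the support of weak solutions has been
published for any $\alpha\geq1$.

\subsection{Main result}

We write $p'$ for the exponent conjugate to $p$. When $\alpha\geq1$, we assume
\begin{equation}\label{eq:Lp}
 K:=\sup_{0\leq t\leq T}\|\theta_t\|_{L^p}<\infty
 \quad\text{for some }p\text{ with }\frac1{2-\alpha}<p\leq\infty.
\end{equation}
No such assumption is made when $\alpha<1$. Constants $C$ depend only on $\alpha$
and, if $\alpha\geq1$, on $p$. In particular, they do not depend on $T$.

\begin{theorem}\label{thm:main}
Let $\theta$ be a nonnegative weak solution of \eqref{eq:sqg} on $[0,T]$ with
compactly supported initial datum. The following bounds hold for all $t\in[0,T]$.
\begin{enumerate}
\item[(i)] If $0\leq\alpha<1$, then
\[
 R(t)\leq C\bigl(R_0+(Jt)^{1/(4+\alpha)}\bigr).
\]
\item[(ii)] If $\alpha=1$ and \eqref{eq:Lp} holds, then
\[
 R(t)\leq C\Bigl(R_0+\Bigl[Jt\,\log\Bigl(e+\frac KJ(Jt)^{(4-2/p)/5}\Bigr)
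 \Bigr]^{1/5}\Bigr).
\]
\item[(iii)] If $1<\alpha<2$ and \eqref{eq:Lp} holds, then
$\sigma:=p'(\alpha-1)<1$ and
\[
 R(t)\leq C\bigl(R_0+(J^{1-\sigma}K^\sigma t)^{1/(6-\alpha-2\sigma)}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For SQG, condition \eqref{eq:Lp} only asks for $p>1$. Thus $R(t)=O((t\log t)^{1/5})$
for every global nonnegative weak solution with compactly supported data that is
bounded in $L^p$ for some $p\geq4/3$. For bounded solutions, the exponent in (iii)
is $1/(8-3\alpha)$. The proof uses neither a flow map nor conservation of energy.
For $\alpha=0$, part (i) gives again the order obtained in \cite{CFW}, without
their explicit constant. We do not claim that the rates are attained, or that the
logarithm in (ii) is necessary.
\end{remark}

\begin{remark}\label{rem:existence}
Global solutions with $K\leq\|\theta_0\|_{L^p}$ exist for all compactly supported
$0\leq\theta_0\in L^p$, $p>4/(4-\alpha)$, by the standard approximation. Replace
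the kernel by $z^\perp(|z|^2+\varepsilon^2)^{-1-\alpha/2}$. The approximate
solutions are nonnegative and keep their mass, second moment and $L^p$ norm. By
Young's inequality, the pairs with $|x-y|\leq\ell$ contribute to \eqref{eq:weak}
an amount that tends to zero with $\ell$, uniformly in $\varepsilon$. Hence one
can pass to the limit along a subsequence. This construction is not used below.
\end{remark}

The theorem has two consequences. The first concerns point vortices, for which
conservation of $J$ alone gives a bound that degenerates with the smallest
intensity.

\begin{corollary}\label{cor:points}
Let $0\leq\alpha<1$ and $a_1,\dots,a_N>0$. Every solution of
\[
 \dot x_i=\sum_{j\neq i}a_j\frac{(x_i-x_j)^\perp}{|x_i-x_j|^{2+\alpha}}
\]
with distinct initial positions satisfies
$\max_i|x_i(t)-\bar x|\leq C(R_0+(Jt)^{1/(4+\alpha)})$ for all $t\geq0$, where
$\bar x,J,R_0$ are those of $\sum_ia_i\delta_{x_i(0)}$. The constant is independent
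of $N$, of the intensities and of the distances between the vortices.
\end{corollary}

\begin{corollary}\label{cor:holder}
In each case of Theorem~\ref{thm:main}, the function $R$ is H\"older continuous on
$[0,T]$.
\end{corollary}

Table~\ref{tab:bounds} lists the results for nonnegative, compactly supported data.

\begin{table}[htbp]
\centering\small
\caption{Growth of the support for \eqref{eq:sqg}.}\label{tab:bounds}
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Range & Solutions & Order of the bound\\
\midrule
Marchioro \cite{Marchioro} & $\alpha=0$ & $L^\infty$ & $t^{1/3}$\\
Iftimie--Sideris--Gamblin \cite{ISG} & $\alpha=0$ & $L^p$, $p>2$ & $(t\log t)^{1/4}$\\
Cao--Fan--Wang \cite{CFW} & $\alpha=0$ & $L^1$ & $t^{1/4}$\\
Garra \cite{Garra} & $0<\alpha<1$ & patches & $(t\log t)^{1/(4+\alpha)}$\\
Theorem~\ref{thm:main}(i) & $0\leq\alpha<1$ & measures & $t^{1/(4+\alpha)}$\\
Theorem~\ref{thm:main}(ii) & $\alpha=1$ & $L^p$, $p>1$ & $(t\log t)^{1/5}$\\
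Theorem~\ref{thm:main}(iii) & $1<\alpha<2$ & $L^p$, $p>1/(2-\alpha)$ & $t^{1/(6-\alpha-2\sigma)}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main steps of the proof}

Take $\bar x=0$. We use the truncated second moments
\begin{equation}\label{eq:U}
 U(t,s)=\int(|x|^2-s)_+\dd\theta_t(x),\qquad s\geq0.
\end{equation}
The function $U(t,\cdot)$ is convex and nonincreasing, and it vanishes exactly for
$s\geq R(t)^2$. Its time derivative $\Phi(t,s)$ involves only pairs of points on
opposite sides of the circle $|x|^2=s$. Interactions between two points on the
same side cancel, however singular they are.

Suppose that $U$ touches a smooth barrier from below at $s$. Since $\partial_s^2U$
is the distribution of $|x|^2$, the annulus of width $\ell$ around the circle then
has mass $O(\ell)$. Pairs at distance about $\ell$ therefore contribute
$O(\ell^{1-\alpha})$ to $\Phi$. For $\alpha<1$ these contributions can be summed
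over dyadic $\ell$ with no information on the density. For $\alpha\geq1$ the $L^p$
norm cuts off the sum at small scales. This produces the logarithm in (ii) and the
power $K^\sigma$ in (iii).

For weak solutions, $\Phi$ is defined only almost everywhere, and the cutoff
depends on a maximal function that may be infinite at a given contact point. We
therefore use a one-parameter family of barriers, show that their contact points
are spread out, and average over the parameter.

Several ingredients have earlier sources. The cancellation of the first moment in
the far field is used in \cite{ISG}. The technique of keeping the quadratic
structure of the moment inequality and closing it by a comparison for a whole
family of moments is that of \cite{CFW}. There the family is a generating
polynomial, and the interaction kernel is bounded by products of powers of $|x|$
and $|y|$. No such bound is available for $\alpha>0$, because the kernel is
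unbounded near the diagonal. Comparison for a twice integrated density is familiar
from the dual porous medium equation \cite{BHV}. Lemma~\ref{lem:sliding} is a
one-dimensional sliding argument of Alexandrov--Bakelman--Pucci type, as in
\cite{Savin}. Apart from textbook real analysis, the proof is self-contained.

Section~\ref{sec:moments} derives the equation for $U$ and estimates $\Phi$ at
contact points. Section~\ref{sec:confinement} contains the comparison argument and
the proofs of the theorem and its corollaries.

\section{Estimates for truncated moments}\label{sec:moments}

\subsection{Weak formulation and moment identities}

Write $[x,y]=x_1y_2-x_2y_1$, so that
\begin{equation}\label{eq:bracket}
 x\cdot(x-y)^\perp=y\cdot(x-y)^\perp=[x,y],\qquad |[x,y]|\leq|y||x-y|.
\end{equation}
Define
\begin{equation}\label{eq:Phi}
 \Phi(t,s)=2\iint_{|y|^2<s<|x|^2}\frac{[x,y]}{|x-y|^{2+\alpha}}
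 \dd\theta_t(x)\dd\theta_t(y)
\end{equation}
whenever the integral converges absolutely.

\begin{lemma}\label{lem:identities}
Let $\theta$ be a nonnegative weak solution with compactly supported initial
datum. The integrals of $1$, $x$ and $|x|^2$ against $\theta_t$ are finite and
independent of $t$. The function $U$ in \eqref{eq:U} is continuous on
$[0,T]\times[0,\infty)$. For every $L>0$, we have $\Phi\in L^1((0,T)\times(0,L))$
and
\begin{equation}\label{eq:U-evolution}
 U(t,\cdot)-U(t',\cdot)=\int_{t'}^t\Phi(t'',\cdot)\dd t''\quad\text{in }L^1(0,L),
 \qquad t,t'\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^2)$ be nonnegative, radially nonincreasing and equal to
$1$ near the origin, and put $\chi_n(x)=\chi(x/n)$. Let $\varphi$ be smooth with
bounded Hessian. Then $|\varphi|$ grows at most quadratically and $|\nabla\varphi|$
at most linearly, so the Hessians of $\chi_n\varphi$ are bounded uniformly in
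$n\geq1$. By \eqref{eq:energy} and dominated convergence, the right-hand side of
\eqref{eq:weak} for $\chi_n\varphi$ converges to the one for $\varphi$.

For $\varphi=1$ and $\varphi=|x|^2$ we have $H_\varphi=0$, and monotone convergence
on the left-hand side shows that the mass and the second moment are conserved.
Dominated convergence now extends \eqref{eq:weak} to every smooth $\varphi$ with
bounded Hessian. Taking $\varphi=x_i$ gives conservation of the first moment.
Moreover,
\[
 U(t,s)=\int|x|^2\dd\theta_0-\int\min\{|x|^2,s\}\dd\theta_t .
\]
This is continuous in $t$ and $\Gamma$-Lipschitz in $s$, hence jointly continuous.

If $|y|<|x|$ and $|y|^2<L$, the set of $s\in(0,L)$ with $|y|^2<s<|x|^2$ has length
at most $2\sqrt L\,|x-y|$. Together with \eqref{eq:bracket}, this gives
\[
 \int_0^L\iint_{|y|^2<s<|x|^2}\frac{|[x,y]|}{|x-y|^{2+\alpha}}
 \dd\theta_t\dd\theta_t\dd s
 \leq2L\iint_{x\neq y}|x-y|^{-\alpha}\dd\theta_t\dd\theta_t .
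\]
Hence $\Phi$ is defined almost everywhere and is integrable on $(0,T)\times(0,L)$.

Finally, let $\zeta\in C_c^\infty(0,L)$ and $f(a)=\int\zeta(s)(a-s)_+\dd s$. Then
$f''=\zeta$, and $\varphi(x)=f(|x|^2)$ is smooth with bounded Hessian. By
\eqref{eq:bracket},
\[
 H_\varphi(x,y)=\frac{[x,y]}{|x-y|^{2+\alpha}}\int_{|y|^2}^{|x|^2}\zeta(s)\dd s .
\]
This kernel is symmetric in $x,y$ and vanishes when $|x|=|y|$. Fubini's theorem
therefore gives, for almost every $t$,
\[
 \iint_{x\neq y}H_\varphi\dd\theta_t\dd\theta_t=\int\zeta(s)\Phi(t,s)\dd s.
\]
Since also $\int\varphi\dd\theta_t=\int\zeta(s)U(t,s)\dd s$, identity
\eqref{eq:U-evolution} follows from \eqref{eq:weak}.
\end{proof}

\subsection{The interaction estimate}

In this subsection time is fixed and omitted from the notation. Set $\sigma=0$ if
$\alpha\leq1$, and $\sigma=p'(\alpha-1)$ if $\alpha>1$. The condition on $p$ in
\eqref{eq:Lp} is equivalent to $1/p'>\alpha-1$, so $\sigma<1$. Define
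\begin{equation}\label{eq:q}
 q=2+\frac2{1-\sigma}\geq4,\qquad
 \Lambda(z)=\begin{cases}1,&\alpha<1,\\ \log(e+z),&\alpha=1,\\
 1+z^\sigma,&\alpha>1.\end{cases}
\end{equation}
The function $\Lambda$ is concave and nondecreasing on $[0,\infty)$.

For $\alpha\geq1$ and $p<\infty$, let
\[
 G(s)=\sup_{h>0}\Bigl(\frac1{2h}\int_{||x|^2-s|\leq h}\theta^p\dd x\Bigr)^{1/p}.
\]
Thus $G^p$ is the Hardy--Littlewood maximal function of the image of
$\theta^p\dd x$ under $x\mapsto|x|^2$. The weak $(1,1)$ inequality on the line gives
\begin{equation}\label{eq:maximal}
 |\{s:G(s)>z\}|\leq3(K/z)^p,\qquad z>0.
\end{equation}
For $p=\infty$ we put $G\equiv K$. For $\alpha<1$ we put $G\equiv K=0$; these
quantities then play no role.

Let $\eta>0$. We call $(s,d,\tau)\in(0,\infty)^2\times[1,2]$ a \emph{contact triple}
at level $\eta$ if
\begin{equation}\label{eq:contact}
 U(r)\leq B(r):=\eta+\Bigl(d+\frac{s-r}\tau\Bigr)_+^q\quad\text{for all }r\geq0,
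 \qquad U(s)=B(s).
\end{equation}

\begin{lemma}\label{lem:mass}
If $(s,d,\tau)$ is a contact triple, then $U$ is differentiable at $s$ and
\begin{align}
 \theta(\{|x|^2>s\})&=-U'(s)=qd^{q-1}/\tau,\label{eq:slope}\\
 \theta(\{s<|x|^2\leq s+h\})&\leq Cd^{q-2}\min\{h,d\},&&h>0,\label{eq:outer}\\
 \theta(\{s-h\leq|x|^2\leq s\})&\leq Ch(d+h)^{q-2},&&0<h\leq s/2.\label{eq:inner}
\end{align}
\end{lemma}

\begin{proof}
The one-sided derivatives of $U$ are $U_+'(s)=-\theta(\{|x|^2>s\})$ and
$U_-'(s)=-\theta(\{|x|^2\geq s\})$, so $U_-'(s)\leq U_+'(s)$. On the other hand,
\eqref{eq:contact} gives $U_+'(s)\leq B'(s)\leq U_-'(s)$. This proves
\eqref{eq:slope}.

It follows that the first-order Taylor remainder of $U$ at $s$ is at most that of
$B$. Since $B''\leq q^2d^{q-2}$ on $[s,\infty)$,
\[
 \int_{|x|^2>s}(s+2h-|x|^2)_+\dd\theta
 =U(s+2h)-U(s)-2hU'(s)\leq2q^2h^2d^{q-2}.
\]
The integrand is at least $h$ on the set in \eqref{eq:outer}. Combining the
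resulting bound with \eqref{eq:slope} gives \eqref{eq:outer}. In the same way, for
$2h\leq s$,
\[
 \int_{|x|^2\leq s}(|x|^2-s+2h)_+\dd\theta
 =U(s-2h)-U(s)+2hU'(s)\leq2q^2h^2(d+2h)^{q-2},
\]
which gives \eqref{eq:inner}.
\end{proof}

\begin{proposition}\label{prop:flux}
Assume that $\int x\dd\theta=0$ and $\int|x|^2\dd\theta\leq1$, and, if
$\alpha\geq1$, that $\|\theta\|_{L^p}\leq K$ with $p$ as in \eqref{eq:Lp}. Let
$(s,d,\tau)$ be a contact triple with $1/2\leq s\leq3$, $d\leq1$ and $G(s)<\infty$.
Then the integral \eqref{eq:Phi} converges absolutely, and
\begin{equation}\label{eq:flux}
 |\Phi(s)|\leq Cd^{q-1}\Lambda\bigl(d\,G(s)\bigr).
\end{equation}
The constant is independent of $\eta$ and of the total mass of $\theta$.
\end{proposition}

\begin{proof}
We divide the pairs $(x,y)$ with $|y|^2<s<|x|^2$ into three groups. By
\eqref{eq:slope}, the points $x$ have total mass at most $qd^{q-1}$.

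First consider $|y|\leq1/4$. Then $|x|\geq2^{-1/2}$ and $|y|\leq|x|/2$, so
\[
 \Bigl|\frac{[x,y]}{|x-y|^{2+\alpha}}-\frac{[x,y]}{|x|^{2+\alpha}}\Bigr|
 \leq\frac{C|y|^2}{|x|^{2+\alpha}}\leq C|y|^2 .
\]
Because the first moment vanishes,
\[
 \Bigl|\int_{|y|\leq1/4}y\dd\theta\Bigr|=\Bigl|\int_{|y|>1/4}y\dd\theta\Bigr|
 \leq4\int|y|^2\dd\theta\leq4 .
\]
As $[x,y]$ is linear in $y$, these two estimates bound the contribution of the
first group by $Cd^{q-1}$.

For all remaining pairs we use \eqref{eq:bracket}, which bounds the kernel by
$\sqrt3\,|x-y|^{-1-\alpha}$. The set $\{|y|>1/4\}$ has mass at most $16$. Hence the
pairs with $|y|>1/4$ and $|x-y|>1/16$ also contribute at most $Cd^{q-1}$.

It remains to consider $\ell/2<|x-y|\leq\ell$, where $\ell=2^{-k}$ and $k\geq4$.
For such a pair,
\[
 |x|^2-|y|^2\leq\ell(2\sqrt3+\ell)\leq4\ell\leq s/2 .
\]
Thus $s<|x|^2\leq s+4\ell$ and $s-4\ell\leq|y|^2<s$. Let
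\[
 b(\ell)=\sup_x\theta\bigl(\{y:|x-y|\leq\ell,\ s-4\ell\leq|y|^2<s\}\bigr).
\]
By \eqref{eq:outer}, the third group contributes at most
\begin{equation}\label{eq:dyadic}
 C\sum_\ell\ell^{-1-\alpha}d^{q-2}\min\{\ell,d\}\,b(\ell).
\end{equation}
Estimate \eqref{eq:inner} gives
\begin{equation}\label{eq:b1}
 b(\ell)\leq C\ell(d+\ell)^{q-2}.
\end{equation}
If $\alpha\geq1$, H\"older's inequality gives in addition
\begin{equation}\label{eq:b2}
 b(\ell)\leq(\pi\ell^2)^{1/p'}(8\ell)^{1/p}G(s)\leq C\ell^{1+1/p'}G(s).
\end{equation}

Since $q\geq4>2+\alpha$, it follows from \eqref{eq:b1} that the terms of
\eqref{eq:dyadic} with $\ell>d$ sum to at most
\[
 Cd^{q-1}\sum_{\ell\leq1}\ell^{q-2-\alpha}\leq Cd^{q-1}.
\]
Denote the sum of the terms with $\ell\leq d$ by $S$, and write $\lambda=d^{q-2}$
and $G=G(s)$. If $\alpha<1$, then $q=4$ and \eqref{eq:b1} yields
\[
 S\leq C\lambda^2\sum_{\ell\leq1}\ell^{1-\alpha}\leq Cd^4\leq Cd^{q-1}.
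\]
If $\alpha\geq1$, then \eqref{eq:b1} and \eqref{eq:b2} yield
\[
 S\leq C\lambda\sum_{\ell\leq1}\ell^{1-\alpha}\min\{\lambda,\ell^{1/p'}G\}.
\]
We may assume $G>0$, and we split this sum at $\ell_*=(\lambda/G)^{p'}$.

For $\alpha=1$, there are at most $C\log(e+G/\lambda)$ terms with $\ell>\ell_*$, and
the other terms form a geometric series with sum at most $C\lambda$. Again $q=4$,
so
\[
 S\leq Cd^4\log(e+G/d^2)\leq Cd^4\bigl(\log(e+dG)+3\log(1/d)\bigr)
 \leq Cd^3\log(e+dG).
\]
For $\alpha>1$, we have $1-\alpha<0<1-\alpha+1/p'$. Both parts of the sum are
therefore geometric, and each is at most $C\lambda\ell_*^{1-\alpha}$. Using
$(q-2)(1-\sigma)=2$, we obtain
\[
 S\leq C\lambda^{2-\sigma}G^\sigma=Cd^{q}G^\sigma
 =Cd^{q-\sigma}(dG)^\sigma\leq Cd^{q-1}(dG)^\sigma .
\]
This proves \eqref{eq:flux}. The kernel is bounded on the first group of pairs, and
the other two groups were estimated in absolute value. Hence \eqref{eq:Phi}
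converges absolutely.
\end{proof}

\section{Confinement of the support}\label{sec:confinement}

We first treat solutions normalized by
\begin{equation}\label{eq:normal}
 \bar x=0,\qquad R_0\leq1,\qquad J\leq4^{-q},
\end{equation}
and recover the general case by scaling. For fixed $\eta>0$ and $\tau\in[1,2]$,
define
\begin{equation}\label{eq:Z}
 Z(t,\tau)=\max\Bigl\{1,\ \sup_{r\geq0:\ U(t,r)>\eta}
 \bigl(r+\tau(U(t,r)-\eta)^{1/q}\bigr)\Bigr\},
\end{equation}
with $\sup\emptyset=-\infty$. This is finite because $U(t,r)\to0$ as $r\to\infty$.
Since $U\leq J\leq4^{-q}$, the function $Z(t,\cdot)$ is nondecreasing and
$\frac14$-Lipschitz. Let
\[
 I_t=\{\tau\in[1,2]:Z(t,\tau)>1\}.
\]

\begin{lemma}\label{lem:sliding}
Assume \eqref{eq:normal}, and \eqref{eq:Lp} if $\alpha\geq1$. Fix $t$. For
$\tau\in I_t$, the supremum in \eqref{eq:Z} is attained. Let $s(\tau)$ be the
smallest maximizer and put $d(\tau)=(U(t,s(\tau))-\eta)^{1/q}$. Then
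$(s(\tau),d(\tau),\tau)$ is a contact triple with $s(\tau)>1/2$ and
$d(\tau)\leq1/4$. The functions $s$ and $d$ are monotone, and
\begin{equation}\label{eq:spread}
 |\{\tau\in I_t:d(\tau)\geq\delta,\ s(\tau)\in F\}|\leq\frac{2q}\delta|F|
\end{equation}
for every $\delta>0$ and every Borel set $F\subset\R$. If $Z(t,2)\leq3$, then
\begin{equation}\label{eq:average}
 \int_{I_t}\frac{|\Phi(t,s(\tau))|}{d(\tau)^{q-1}}\dd\tau\leq C_*\Lambda(K),
\end{equation}
where $C_*$ depends only on $\alpha$ and $p$.
\end{lemma}

\begin{proof}
We omit $t$ and assume $I\neq\emptyset$. Then $\{U>\eta\}=[0,r_\eta)$ for some
$r_\eta>0$ with $U(r_\eta)=\eta$. The number $m=\theta(\{|x|^2>r_\eta\})$ is
positive, and $U(r)-\eta\geq m(r_\eta-r)$ by convexity. As $q>1$, the continuous
function
\[
 r\longmapsto r+\tau(U(r)-\eta)^{1/q},\qquad0\leq r\leq r_\eta,
\]
exceeds its value at $r_\eta$ when $r<r_\eta$ is close to $r_\eta$. Its maximum is
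therefore attained in $[0,r_\eta)$, and maximality is exactly \eqref{eq:contact}.
We have $0<d(\tau)\leq J^{1/q}\leq1/4$, and hence
$s(\tau)=Z(\tau)-\tau d(\tau)>1/2$.

Let $\tau_1<\tau_2$ belong to $I$, and write $s_i=s(\tau_i)$ and $d_i=d(\tau_i)$.
Maximality gives
\[
 s_1+\tau_1d_1\geq s_2+\tau_1d_2,\qquad s_2+\tau_2d_2\geq s_1+\tau_2d_1 .
\]
Adding these shows that $d_2\geq d_1$. The first inequality then shows that
$s_1-s_2\geq d_2-d_1\geq0$. By convexity, $-U'(s_2)\geq-U'(s_1)$, so
\eqref{eq:slope} implies $d_2^{q-1}/\tau_2\geq d_1^{q-1}/\tau_1$. Consequently,
\[
 s_1-s_2\geq d_1\Bigl(\Bigl(\frac{\tau_2}{\tau_1}\Bigr)^{1/(q-1)}-1\Bigr)
 \geq\frac{d_1}{q-1}\log\frac{\tau_2}{\tau_1}\geq\frac{d_1}{2q}(\tau_2-\tau_1).
\]
On $\{d\geq\delta\}$, the map $s$ is thus injective, and its inverse is
$(2q/\delta)$-Lipschitz. This proves \eqref{eq:spread}.

Put $g(\tau)=d(\tau)G(s(\tau))$ on $I$, and $g=0$ on $[1,2]\setminus I$. We claim
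that
\begin{equation}\label{eq:g}
 \int_1^2g\dd\tau\leq CK.
\end{equation}
This is clear if $\alpha<1$ or $p=\infty$. Otherwise $1<p<\infty$, and we decompose
$I$ into the sets on which $2^{-k-1}<d\leq2^{-k}$. By \eqref{eq:spread} and
\eqref{eq:maximal}, for $z>0$,
\[
 |\{g>z\}|\leq\sum_{k\geq0}2^{k+2}q\,|\{G>2^kz\}|
 \leq C\sum_{k\geq0}2^{k(1-p)}(K/z)^p\leq C(K/z)^p .
\]
Since also $|\{g>z\}|\leq1$, integration in $z$ gives \eqref{eq:g}. In particular,
$G(s(\tau))<\infty$ for almost every $\tau\in I$.

If $Z(2)\leq3$, then $s(\tau)\leq3$ on $I$, and Proposition~\ref{prop:flux}
applies. By Jensen's inequality, the left-hand side of \eqref{eq:average} is at most
\[
 C\int_1^2\Lambda(g)\dd\tau\leq C\Lambda(CK)\leq C_*\Lambda(K).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:normal}
Let $\theta$ be a nonnegative weak solution satisfying \eqref{eq:normal}, and
\eqref{eq:Lp} if $\alpha\geq1$. Then
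\[
 R(t)^2\leq1+2J^{1/q}+C_*\Lambda(K)t
\]
for every $t\in[0,T]$ such that $C_*\Lambda(K)t\leq1/4$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and let
\[
 \Psi(t)=\int_1^2Z(t,\tau)\dd\tau .
\]
We first show that $\Psi$ is absolutely continuous. The continuous functions
$U(\cdot,r)$ decrease to zero as $r\to\infty$. By Dini's theorem, there is $L$ such
that $U(t,L)\leq\eta/2$ for all $t\in[0,T]$. Every contact point $s=s(\tau)$ from
Lemma~\ref{lem:sliding} lies in $(0,L)$. By convexity and \eqref{eq:slope},
\[
 \frac{qd(\tau)^{q-1}}\tau=-\partial_sU(t,s)\geq\frac{U(t,s)-U(t,L)}{L-s}
 \geq\frac\eta{2L}.
\]
Thus $d(\tau)\geq\delta$ for some $\delta>0$ independent of $t\in[0,T]$ and
$\tau\in I_t$. The numbers $L$ and $\delta$ may depend on $\eta$ and on the
solution. They will not enter the final estimate.

Let $\nu_t$ be the image of the measure $d(\tau)^{1-q}\dd\tau$ on $I_t$ under
$\tau\mapsto s(\tau)$. By \eqref{eq:spread}, $\nu_t$ is concentrated on $(0,L)$ and
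has a density bounded by $2q\delta^{-q}$.

By uniform continuity of $U$, there is $h_0>0$ such that
$|U(t,r)-U(t',r)|\leq\delta^q/2$ whenever $|t-t'|\leq h_0$ and $0\leq r\leq L$.
Take such $t,t'$ and $\tau\in I_t$, and let $s,d$ be the corresponding values at
time $t$. Then $U(t',s)-\eta\geq d^q/2$, so $s$ is admissible in the definition of
$Z(t',\tau)$. The mean value theorem gives
\begin{align*}
 Z(t,\tau)-Z(t',\tau)
 &\leq\tau\bigl[(U(t,s)-\eta)^{1/q}-(U(t',s)-\eta)^{1/q}\bigr]\\
 &\leq\frac2q\Bigl(\frac{d^q}2\Bigr)^{1/q-1}|U(t,s)-U(t',s)|
 \leq d^{1-q}|U(t,s)-U(t',s)|.
\end{align*}
For $\tau\notin I_t$ the left-hand side is nonpositive. Integrating in $\tau$, we
find
\begin{equation}\label{eq:increment}
 \Psi(t)-\Psi(t')\leq\int|U(t,r)-U(t',r)|\dd\nu_t(r),\qquad|t-t'|\leq h_0 .
\end{equation}
We may exchange $t$ and $t'$. Together with \eqref{eq:U-evolution}, this yields
\[
 |\Psi(t)-\Psi(t')|\leq2q\delta^{-q}\int_{t'}^t\|\Phi(t'',\cdot)\|_{L^1(0,L)}\dd t'',
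 \qquad0\leq t-t'\leq h_0 .
\]
Hence $\Psi$ is absolutely continuous.

For almost every $t$, the derivative $\Psi'(t)$ exists and, by
\eqref{eq:U-evolution} and the Lebesgue differentiation theorem for Bochner
integrals,
\[
 \frac{U(t,\cdot)-U(t-h,\cdot)}h\longrightarrow\Phi(t,\cdot)
 \quad\text{in }L^1(0,L)\text{ as }h\downarrow0 .
\]
At such a time, take $t'=t-h$ in \eqref{eq:increment} and divide by $h$. The measure
$\nu_t$ does not depend on $h$ and has bounded density, so
\[
 \Psi'(t)\leq\int|\Phi(t,r)|\dd\nu_t(r)
 =\int_{I_t}\frac{|\Phi(t,s(\tau))|}{d(\tau)^{q-1}}\dd\tau .
\]
If $\Psi(t)\leq2$, then $Z(t,2)\leq\Psi(t)+1/4\leq3$. Therefore \eqref{eq:average}
gives
\[
 \Psi'(t)\leq C_*\Lambda(K)\quad\text{for almost every }t\text{ with }\Psi(t)\leq2 .
\]

Since $U(0,r)=0$ for $r\geq1$, we have $\Psi(0)\leq1+2J^{1/q}\leq3/2$. A continuity
argument now shows that
\[
 \Psi(t)\leq r(t):=1+2J^{1/q}+C_*\Lambda(K)t\leq7/4
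\]
as long as $C_*\Lambda(K)t\leq1/4$. By \eqref{eq:Z}, the inequality $U(t,r)>\eta$
forces $r<Z(t,1)\leq\Psi(t)$. Thus $U(t,r(t))\leq\eta$. Since $r(t)$ does not depend
on $\eta$, we conclude that $U(t,r(t))=0$, that is, $R(t)^2\leq r(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho\geq R_0$ and $0<\varepsilon\leq4^{-q}$, and set
\[
 \widetilde\theta(t,x)=A\,\theta(A\rho^\alpha t,\bar x+\rho x),\qquad
 A=\frac{\varepsilon\rho^4}J .
\]
For measures, this means $A\rho^{-2}$ times the image of $\theta_{A\rho^\alpha t}$
under $x\mapsto(x-\bar x)/\rho$. A change of variables in \eqref{eq:energy} and
\eqref{eq:weak} shows that $\widetilde\theta$ is a nonnegative weak solution. It
satisfies \eqref{eq:normal}, and its second moment is $\varepsilon$.

If $\alpha\geq1$, the $L^p$ norms of $\widetilde\theta$ are at most
\[
 A\rho^{-2/p}K\leq K_\rho:=\frac{K\rho^\kappa}J,\qquad
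 \kappa=4-\frac2p=2+\frac2{p'}.
\]
For $\alpha<1$ put $K_\rho=0$. Proposition~\ref{prop:normal} gives
\begin{equation}\label{eq:scaled}
 R(t)^2\leq\rho^2\Bigl(1+2\varepsilon^{1/q}
 +\frac{C_*\Lambda(K_\rho)Jt}{\varepsilon\rho^{4+\alpha}}\Bigr),
\end{equation}
provided that the last term in the parentheses is at most $1/4$. Taking
$\varepsilon=4^{-q}$, we obtain
\begin{equation}\label{eq:criterion}
 R(t)\leq2\rho\quad\text{whenever}\quad\rho\geq R_0\ \text{ and }\
 \frac{\rho^{4+\alpha}}{\Lambda(K_\rho)}\geq C_1Jt,
\end{equation}
where $C_1=4^{q+1}C_*$. It remains to choose $\rho$ for a given $t>0$.

If $\alpha<1$, the choice $\rho=\max\{R_0,(C_1Jt)^{1/(4+\alpha)}\}$ proves (i).

Let $\alpha=1$. Put $a=(Jt)^{1/5}$, $Q=\log(e+K_a)\geq1$ and $\rho_1=DaQ^{1/5}$,
where $D\geq1$. Since $\kappa\leq4$,
\[
 \log(e+K_{\rho_1})\leq Q+4\log(DQ^{1/5})\leq(2+4\log D)Q .
\]
Thus $\rho_1^5/\Lambda(K_{\rho_1})\geq C_1Jt$ if $D$ is chosen large in terms of
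$C_1$. The function $\rho\mapsto\rho^5/\log(e+K_\rho)$ is increasing, again because
$\kappa\leq4$. Hence \eqref{eq:criterion} applies with $\rho=\max\{R_0,\rho_1\}$,
which proves (ii).

Let $\alpha>1$. By H\"older's inequality,
$J\leq R_0^2\Gamma\leq\pi KR_0^\kappa$. For $\rho\geq R_0$ we therefore have
$K_\rho\geq1/\pi$ and $\Lambda(K_\rho)\leq CK_\rho^\sigma$. Moreover,
\[
 4+\alpha-\kappa\sigma=4+\alpha-2\sigma-2(\alpha-1)=6-\alpha-2\sigma>0 .
\]
So \eqref{eq:criterion} applies as soon as $\rho\geq R_0$ and
$\rho^{6-\alpha-2\sigma}\geq CJ^{1-\sigma}K^\sigma t$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
The case $N=1$ is trivial. For $N\geq2$, conservation of $J$ bounds the positions.
The Hamiltonian is also conserved. It is a multiple of
$\sum_{i<j}a_ia_j|x_i-x_j|^{-\alpha}$ for $\alpha>0$, and of
$\sum_{i<j}a_ia_j\log|x_i-x_j|$ for $\alpha=0$. As the intensities are positive, the
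mutual distances stay bounded away from zero, and the solution is global. The
measure $\theta_t=\sum_ia_i\delta_{x_i(t)}$ thus satisfies \eqref{eq:energy}.
Symmetrizing $\frac{\mathrm d}{\mathrm dt}\sum_ia_i\varphi(x_i)$ in $i$ and $j$
gives \eqref{eq:weak}. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
By Theorem~\ref{thm:main}, $R$ is bounded on $[0,T]$. By conservation of $J$ and
$\Gamma$, it is bounded below by $(J/\Gamma)^{1/2}$. Let $0\leq t_0<t_1\leq T$, with
$h=t_1-t_0$ small. Apply \eqref{eq:scaled} to the solution starting at time $t_0$,
with $\rho=R(t_0)$ and $\varepsilon=h^{q/(q+1)}$. This gives
\[
 R(t_1)^2\leq R(t_0)^2+Mh^{1/(q+1)},
\]
where $M$ and the smallness threshold for $h$ depend on the solution but not on
$t_0$.

Reversing time and reflecting in a line through $\bar x$ maps nonnegative weak
solutions to nonnegative weak solutions, and preserves $J$ and $K$. The same
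inequality therefore holds with $t_0$ and $t_1$ exchanged. Hence $R^2$, and with it
$R$, is H\"older continuous with exponent $1/(q+1)$.
\end{proof}

\end{document}
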